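\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\Symb}{\mathscr{S}}
\newcommand{\Alg}{\mathscr{A}}
\newcommand{\Fock}{\mathcal{F}}
\newcommand{\con}{\boldsymbol{\nabla}}
\newcommand{\curv}{\boldsymbol{\theta}}
\newcommand{\bell}{\boldsymbol{\ell}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\Trh}{\overline{\mathrm{Tr}}}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Index}{Index}
\DeclareMathOperator{\ind}{ind}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
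\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[The local index formula for the Heisenberg calculus]{A Short Proof of the Local Index Formula for the Heisenberg Calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gorokhovsky and van Erp expressed the index of a Heisenberg elliptic operator on a closed contact manifold as the integral of a differential form built from the principal symbol, a connection and a regularized trace.
We give a short proof of their formula, for operators of every integer order and for every symplectic connection.
Like the original proof, it is a reduction to Boutet de Monvel's theorem on Toeplitz operators.
The reduction given here rests on integration by parts, one transgression formula and the Thom isomorphism.
It needs no cyclic homology, no $K$-theory of operator algebras, and no symbolic calculus for complex powers.
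\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The index of a Heisenberg elliptic operator on a closed contact manifold is given by a local formula, due to Gorokhovsky and van Erp \cite{GvE22}.
The formula was found, and proved, with the methods of noncommutative geometry.
In this paper we derive it from the index theorem for Toeplitz operators by an argument that uses only the Weyl calculus and the $K$-theory of spaces.

\subsection{Heisenberg elliptic operators}
Let $M$ be a closed manifold of dimension $2n+1\ge 3$ with a contact form $\alpha$, and let $H=\Ker\alpha$.
The Heisenberg calculus \cite{BG88,Ta84} assigns order one to sections of $H$ and order two to the Reeb field $T$.
The principal symbol of an operator in this calculus is a pair $\sigma=(\sigma_+,\sigma_-)$ of functions on $H^*$ with matching expansions at infinity.
First components are multiplied by the Weyl product of the symplectic bundle $H$, and second components by its opposite.
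Operators with invertible symbol are called Heisenberg elliptic, and they are Fredholm.

\subsection{Earlier index theorems}
The first index formula in this subject is that of Boutet de Monvel for Toeplitz operators \cite{Bo79}.
Epstein and Melrose extended it to general contact manifolds and to Hermite operators, for which $\sigma_\pm-1$ decay rapidly \cite{Ep04,EMxx}.
Van Erp \cite{vE10} and Baum and van Erp \cite{BvE14} solved the general problem in $K$-theory and $K$-homology.
Their answers involve isomorphisms or deformations that are not explicit, and so do not yield a local expression in the symbol.

\subsection{The formula of Gorokhovsky and van Erp}
A symplectic connection on $H$ induces a connection $\con$ on symbols.
Its square is the commutator with a symbol-valued $2$-form $\curv$ (see section \ref{sec:curv}).
Let $Q$ be the harmonic oscillator, and let $\Trh(a)$ be the constant term at $z=0$ of the meromorphic continuation of $\Tr(aQ^{-z})$.
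Put
\begin{equation}\label{eq:tau}
\tau(\sigma)=\Trh(\sigma_+)+(-1)^{n+1}\Trh(\sigma_-).
\end{equation}
On matrices, $\tau$ includes the matrix trace.
For an invertible matrix of symbols $\sigma$, define the differential form
\begin{multline}\label{eq:chi}
\chi(\sigma)=\sum_{l\ge0}\;\sum_{i_0,\dots,i_{2l+1}\ge0}
\left(\frac{-1}{2\pi i}\right)^{I+l+1}\frac{l!}{(I+2l+1)!}\\
\times\tau\left(\sigma^{-1}\curv^{i_0}\con(\sigma)\curv^{i_1}\con(\sigma^{-1})\cdots\con(\sigma)\curv^{i_{2l+1}}\right),
\end{multline}
where $I=i_0+\dots+i_{2l+1}$.

\begin{theorem}[Gorokhovsky--van Erp]\label{thm:main}
Let $P\colon C^\infty(M,\CC^r)\to C^\infty(M,\CC^r)$ be a Heisenberg pseudodifferential operator of order $m\in\ZZ$ whose principal symbol $\sigma$ is invertible.
For every symplectic connection on $H$ the form $\chi(\sigma)$ is closed, and
\[
\Index P=\int_M\chi(\sigma)\wedge\hat A(M),
\]
where $M$ is oriented by $\alpha(d\alpha)^n$.
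\end{theorem}

The proof in \cite{GvE22} reduces the theorem to Toeplitz operators in three steps.
The trace property of $\tau$ is obtained from a study of the symbols of the complex powers $Q^{-z}$.
The homotopy invariance of $\chi$ comes from periodic cyclic homology and the characters of generalized cycles \cite{Go99}.
Generators for the $K$-theory of the $C^*$-algebra of symbols are read off from a $KK^M$-equivalence of extensions taken from \cite{BvE14}.

Gorokhovsky and van Erp later simplified the first step \cite{GvE26a}.
By a Fourier calculation, they identified $\tau$ with a combination of values of the convolution kernel at central elements of the Heisenberg group.
Their recent equivariant theorem \cite{GvE26c} builds on this description of the trace.
It again constructs the character through cyclic homology, and follows the $K$-theoretic reduction of \cite{GvE22}.

\subsection{The proof in this paper}
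We keep the plan of \cite{GvE22} and replace each of its three steps by a direct argument.
\begin{itemize}
\item In section \ref{sec:trace} we show that $\tau$ takes the same value on the product of two symbols as on their \emph{pointwise} product.
The reason is that $\tau$ is a cut-off integral that vanishes on derivatives.
This is also the mechanism behind the canonical trace of Kontsevich and Vishik, as explained by Paycha \cite{Pa07}.
\item In section \ref{sec:char} we observe that the sum \eqref{eq:chi} comes from one corner of the exponential of a $2\times2$ block matrix.
Quillen's transgression formula \cite{Qu85} then shows in a few lines that $\chi(\sigma)$ is closed, which gives homotopy invariance and independence of the connection at once.
For the use of superconnections in the odd case, compare Getzler \cite{Ge93}.
\item In section \ref{sec:K} we work with the leading term of $\sigma$ at infinity, an ordinary matrix function on the sphere bundle of $H^*$.
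The obstruction to extending it over the ball bundle is the index bundle of $\sigma_+$, and this is zero because $\sigma_+$ is invertible.
The idea of inverting the Thom map by an index bundle is due to Atiyah \cite{At68}.
The subsequent passage to Hermite symbols of finite rank goes back to Epstein and Melrose \cite{Ep04,EMxx}; see also \cite{BvE14}.
\end{itemize}

Two computations are taken over from \cite{GvE22} and proved again here: the integral formula for $\tau$ (Lemma \ref{lem:cutoff}) and the evaluation of $\chi$ in section \ref{sec:Toeplitz}.
We use without proof the standard properties of the Weyl and Heisenberg calculi recalled in section \ref{sec:symbols}, textbook topological $K$-theory, and the Toeplitz index theorem (Theorem \ref{thm:BdM}), which is also the input of \cite{GvE22}.
The proof of Theorem \ref{thm:main} is assembled in section \ref{sec:proof}.
The appendix contains two routine lemmas on inverses.

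\section{Heisenberg principal symbols}\label{sec:symbols}

In this section we collect the standard facts that we need, and define the connection and curvature that appear in \eqref{eq:chi}.

\subsection{The Weyl calculus}
Write $v=(x,\xi)\in\RR^{2n}$.
Let $\Gamma^m$ be the Fr\'echet space of smooth functions with $|\partial^\gamma a(v)|\le C_\gamma(1+|v|)^{m-|\gamma|}$ for all $\gamma$.
The intersection of these spaces is the Schwartz space $\Sch$.
We identify a function with its Weyl quantization, an operator on Schwartz functions on $\RR^n$, and write $\#$ for composition.
This product is invariant under linear symplectic maps, and the formal adjoint of $a$ is $\bar a$.
The harmonic oscillator is $Q=|v|^2$.

Set $B_0(a,b)=ab$ and
\[
B_k(a,b)=\frac{i}{2k}\sum_{j=1}^n\Bigl(B_{k-1}(\partial_{x_j}a,\partial_{\xi_j}b)-B_{k-1}(\partial_{\xi_j}a,\partial_{x_j}b)\Bigr),
\]
so that $B_k(b,a)=(-1)^kB_k(a,b)$.
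General references for the following facts are \cite{Fo89}, \cite[\S\S18.5--18.6]{Ho85} and \cite[Chapter IV]{Sh01}.

\begin{enumerate}
\item[(W1)] For $N\ge0$, the remainder $R_N(a,b)=a\#b-\sum_{k<N}B_k(a,b)$ is a continuous bilinear map $\Gamma^m\times\Gamma^{m'}\to\Gamma^{m+m'-2N}$.
It is zero if $a$ or $b$ is a polynomial of degree less than $N$.
\item[(W2)] Quantization maps $\Gamma^0$ continuously into the bounded operators on $L^2(\RR^n)$.
Functions of negative order give compact operators.
An operator $K$ comes from $\Sch$ if and only if all the norms $\|Q^NKQ^N\|$ are finite, and these norms define the topology of $\Sch$.
\item[(W3)] Let $a$ be a square matrix over $\Gamma^m$ that is elliptic, meaning that the pointwise inverse exists and is $O(|v|^{-m})$ for large $v$.
Then the kernel of $a$ is a finite dimensional space of Schwartz functions.
If $a$ and its adjoint are injective, then $a$ has a $\#$-inverse with entries in $\Gamma^{-m}$.
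\item[(W4)] If $a\in\Gamma^m$ and $b\in\Sch$, then $(2\pi)^n\Tr(a\#b)=\int a\#b\,dv=\int ab\,dv$.
For $t>0$, the heat operator $e^{-tQ}$ is the quantization of $(\cosh t)^{-n}e^{-|v|^2\tanh t}$ (Mehler's formula).
\end{enumerate}
We fix a real, radial, smooth function $\varphi$ that vanishes near $0$ and equals $1$ for $|v|\ge1$.

\subsection{Symbols on a contact manifold}\label{sec:Hsymb}
Choose a complex structure $J$ on $H$ for which $d\alpha(\,\cdot\,,J\,\cdot\,)$ is a Euclidean metric.
A unitary frame is an orthonormal frame of the form $X_j$, $Y_j=JX_j$.
The vectors $X_j-iY_j$ span $H^{1,0}$.
As linear functions on $H^*$, the vectors $X_j,Y_j$ are fiber coordinates $x_j,\xi_j$.
This defines the product $\#$ on each fiber of $H^*$, with
\[
X\#Y-Y\#X=i\,d\alpha(X,Y)\qquad X,Y\in H_p.
\]

The space $\Symb^m$ of principal symbols of order $m$ consists of the pairs $\sigma=(\sigma_+,\sigma_-)$ of smooth functions on $H^*$ that have expansions
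\begin{equation}\label{eq:exp}
\sigma_\pm\sim\sum_{j\ge0}(\pm1)^j\sigma_j,\qquad \sigma_j\text{ homogeneous of degree }m-2j.
\end{equation}
This means that the $\sigma_j$ are smooth off the zero section, and that in a local frame $\sigma_\pm-\varphi\sum_{j<N}(\pm1)^j\sigma_j$ is a smooth function of $p\in M$ with values in $\Gamma^{m-2N}$.
The product
\[
\sigma\rho=(\sigma_+\#\rho_+,\;\rho_-\#\sigma_-)
\]
maps $\Symb^m\times\Symb^{m'}$ to $\Symb^{m+m'}$.
We regard the leading term $\sigma_0$ as a function on the unit sphere bundle $SH^*$.
Leading terms multiply pointwise.
Note that $\Symb^m\subset\Symb^{m+4}$ as spaces of pairs.
We set
\[
\Alg^m=\bigcup_{k\in\ZZ}\Symb^{m+4k}.
\]
The algebra $\Alg^0$ is the enlarged symbol algebra of \cite{GvE22}.
It is the domain of $\tau$.

The principal symbol map $\Psi^m_H\to\Symb^m$ of the Heisenberg calculus is surjective with kernel $\Psi_H^{m-1}$.
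It is multiplicative, and takes formal adjoints to complex conjugates.
An operator whose symbol has an inverse in $M_r(\Symb^{-m})$ is Fredholm on smooth functions, and its index depends only on the symbol.
If $m=0$, it is also a bounded Fredholm operator on $L^2$, with the same index.
See \cite{BG88,Ep04,Ta84}.

Sign conventions vary in the literature.
Here a section $X$ of $H$ has symbol $(iX,iX)$.
The labels $\pm$ are those of \cite{GvE22}: the Reeb field has symbol $(i,-i)$, and the symbol of the Szeg\H{o} projection lies in the first component.

\subsection{The Fock bundles}
The action of $U(n)$ on functions on $\RR^{2n}$ is implemented by a unitary representation on $L^2(\RR^n)$ that fixes the ground state of $Q$.
Let $\Fock_+$ be the associated Hilbert bundle over $M$.
The component $\sigma_+$ of a symbol is a family of operators on $\Fock_+$.
Replacing $(\alpha,J)$ by $(-\alpha,-J)$ reverses the product $\#$ and exchanges the two components of every symbol.
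Thus $\sigma_-$ acts on the bundle $\Fock_-$ that belongs to $(-\alpha,-J)$.

On either bundle, let $\Pi_N$ be the projection onto the sum of the first $N$ eigenspaces of $Q$.
It has finite rank, and is the quantization of a $U(n)$-invariant Schwartz function.
The vacuum projection $s=\Pi_1$ has rank one.

\subsection{Connection and curvature}\label{sec:curv}
For $A\in\mathfrak{sp}(H_p)$, let $q(A)$ be the unique quadratic form on $H_p^*$ whose $\#$-commutator with every $X\in H_p$ is $AX$.
By (W1), the commutator with $q(A)$ is a vector field.
It therefore agrees with the natural action of $A$ on all functions, since it does so on linear ones.
Consequently $A$ acts on symbols as the commutator with
\[
\nu(A)=(q(A),-q(A))\in\Symb^4\subset\Alg^0,
\]
and $\nu$ preserves brackets.

Let $\nabla$ be a symplectic connection on $H$ with curvature $\theta$, and write $\nabla=d+\beta$ in a local symplectic frame.
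The induced connection on symbol-valued forms is
\begin{equation}\label{eq:con}
\con=d+[\nu(\beta),\,\cdot\,],
\end{equation}
and we put $\curv=\nu(\theta)$.
Since $\curv=d\nu(\beta)+\nu(\beta)^2$ locally, we have
\begin{equation}\label{eq:bianchi}
\con^2=[\curv,\,\cdot\,],\qquad\con\curv=0.
\end{equation}
If $\nabla$ is unitary, a symbol given by a fixed $U(n)$-invariant pair of functions on $\RR^{2n}$ is parallel and commutes with $\curv$.

The definitions of symbols, $\con$, $\curv$, $\tau$ and $\chi$ use only that $H$ is a symplectic vector bundle.
So do the arguments of sections \ref{sec:trace} and \ref{sec:char}.
They apply in particular to the pullback of $H$ to $M\times[0,1]$.
By a \emph{homotopy} we mean an invertible matrix of symbols over $M\times[0,1]$.

\section{The trace}\label{sec:trace}

In this section we write $\tau$ as a cut-off integral, and deduce the trace property by integration by parts.

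\subsection{An integral formula}
For a symbol $\sigma$ put $\sigma^\flat=\sigma_+-(-1)^n\sigma_-$.
The term $\sigma_j$ of \eqref{eq:exp} cancels in $\sigma^\flat$ unless $n+j$ is odd.
Hence, for $\sigma\in\Alg^m$,
\begin{equation}\label{eq:parity}
\text{the expansion of $\sigma^\flat$ contains only degrees $m+2l-2n$ with $l$ odd.}
\end{equation}
For $\sigma\in\Alg^0$ we can therefore write
\[
\sigma^\flat=b+\sum_{l>0,\ l\text{ odd}}b_l,
\]
where the sum is finite, $b_l$ is homogeneous of degree $2l-2n$, and $b=O(|v|^{-2n-2})$ at infinity.
All these functions are integrable near $v=0$.

\begin{lemma}\label{lem:cutoff}
For $\sigma\in\Alg^0$ we have $(2\pi)^n\tau(\sigma)=\int b\,dv$.
Equivalently, $(2\pi)^n\tau(\sigma)$ is the constant term in the expansion of $\int_{|v|\le R}\sigma^\flat\,dv$ as $R\to\infty$.
\end{lemma}

\begin{proof}
The two statements are equivalent because $\int_{|v|\le R}b_l\,dv$ is a multiple of $R^{2l}$.
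By (W4) and homogeneity, there are constants $c_l$ with
\[
(2\pi)^n\Tr(\sigma^\flat e^{-tQ})=(\cosh t)^{-n}\Bigl(\sum_l c_l(\tanh t)^{-l}+\int b\,e^{-|v|^2\tanh t}\,dv\Bigr).
\]
The sum over $l$ contributes an odd meromorphic function of $t$.
In the integral, $|v|\,b$ is integrable and $0\le1-e^{-|v|^2\tanh t}\le|v|\sqrt t$.
So, as $t\downarrow0$, the right side is a linear combination of negative odd powers of $t$, plus $\int b\,dv+O(\sqrt t)$.
It decays exponentially as $t\to\infty$.
It follows that
\[
\Gamma(z)\Tr(\sigma^\flat Q^{-z})=\int_0^\infty t^{z-1}\Tr(\sigma^\flat e^{-tQ})\,dt
\]
continues meromorphically to $\operatorname{Re}z>-\frac12$, with polar part $z^{-1}(2\pi)^{-n}\int b\,dv$ at $z=0$.
Dividing by $\Gamma(z)$ gives the value of $\Trh(\sigma^\flat)=\tau(\sigma)$.
\end{proof}

The formula shows that $\tau$ is invariant under linear symplectic maps, and that it commutes with derivatives in $p\in M$ taken in a symplectic frame.
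It also shows that
\begin{equation}\label{eq:poly}
\tau(\sigma)=0\quad\text{if $\sigma_+$ and $\sigma_-$ are polynomials in $v$,}
\end{equation}
since in that case $b=0$.

\subsection{The trace property}

\begin{lemma}\label{lem:stokes}
If $\rho\in\Alg^1$, then $\tau(\partial\rho/\partial v_j)=0$ for $j=1,\dots,2n$.
\end{lemma}

\begin{proof}
By the divergence theorem,
\[
\int_{|v|\le R}\frac{\partial\rho^\flat}{\partial v_j}\,dv=\int_{|v|=R}\rho^\flat\,\frac{v_j}{R}\,dS.
\]
By \eqref{eq:parity}, the right side expands in powers $R^{2l}$ with $l$ odd.
There is no constant term.
\end{proof}

\begin{proposition}\label{prop:trace}
If $\sigma\in\Alg^m$ and $\rho\in\Alg^{-m}$, then
\[
\tau(\sigma\rho)=\tau(\sigma_+\cdot\rho_+,\;\sigma_-\cdot\rho_-),
\]
where the dot is the pointwise product.
In particular $\tau(\sigma\rho)=\tau(\rho\sigma)$.
\end{proposition}

\begin{proof}
Put $\bB_k(\sigma,\rho)=(B_k(\sigma_+,\rho_+),B_k(\rho_-,\sigma_-))$.
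Then
\begin{equation}\label{eq:moyal}
\sigma\rho=\sum_{k<N}\bB_k(\sigma,\rho)+\bigl(R_N(\sigma_+,\rho_+),R_N(\rho_-,\sigma_-)\bigr),
\end{equation}
and $\bB_0$ is the pointwise product.
Let $\epsilon=(1,-1)\in\Symb^2$.
For $k\ge1$ the Leibniz rule gives
\[
\bB_k(\sigma,\rho)=\frac{i}{2k}\sum_j\Bigl(\partial_{x_j}\bigl(\epsilon\,\bB_{k-1}(\sigma,\partial_{\xi_j}\rho)\bigr)-\partial_{\xi_j}\bigl(\epsilon\,\bB_{k-1}(\sigma,\partial_{x_j}\rho)\bigr)\Bigr).
\]
A derivative lowers the order by one and $\epsilon$ raises it by two.
By induction, each $\bB_k$ maps $\Alg^{m}\times\Alg^{m'}$ to $\Alg^{m+m'}$ for all $m,m'$.
So the pairs that are differentiated on the right lie in $\Alg^1$, and Lemma \ref{lem:stokes} gives $\tau(\bB_k(\sigma,\rho))=0$ for $k\ge1$.

It remains to show that, for large $N$, both remainders in \eqref{eq:moyal} are integrable with integral zero.
Choose $\mu\ge0$ with $\sigma_\pm,\rho_\pm\in\Gamma^{\mu-1}$, and let $N>\mu+n$.
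By (W1), $\int R_N(a,a')\,dv$ is a continuous bilinear form on $\Gamma^\mu\times\Gamma^\mu$.
It vanishes on $\Sch\times\Sch$, by (W4) and because $B_k$ is a sum of derivatives for $k\ge1$.
Since $\Gamma^{\mu-1}$ lies in the closure of $\Sch$ in $\Gamma^\mu$, it vanishes on $\Gamma^{\mu-1}\times\Gamma^{\mu-1}$.
\end{proof}

Thus $\tau$ vanishes on graded commutators of symbol-valued forms whose orders add up to zero modulo $4$.
By \eqref{eq:con}, every form $\eta$ with values in $M_r(\Alg^0)$ satisfies
\begin{equation}\label{eq:dtau}
\tau(\con\eta)=d\,\tau(\eta).
\end{equation}

\section{The character as a transgression}\label{sec:char}

In this section we prove that $\chi(\sigma)$ is closed, and that its cohomology class is a homotopy invariant.
We fix $\sigma\in M_r(\Symb^m)$ with inverse in $M_r(\Symb^{-m})$.

\subsection{Block matrices}
Consider $2\times2$ block matrices $X=(X_{ij})$, where $X_{ij}$ is a differential form with values in $M_r(\Alg^{(i-j)m})$.
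They form an algebra under ordinary matrix multiplication.
Give a $k$-form in the block $(i,j)$ the parity of $k+i+j$.
For a matrix $X$ of $k$-forms, define
\[
\delta X=\begin{pmatrix}\con X_{11}&\con X_{12}\\-\con X_{21}&-\con X_{22}\end{pmatrix},
\qquad
\Str X=\tau(X_{11})-(-1)^k\tau(X_{22}).
\]
The matrix $\operatorname{diag}(1,-1)$ commutes with diagonal blocks and anticommutes with the others, so $\delta$ is an odd derivation.
By \eqref{eq:bianchi} and \eqref{eq:dtau},
\[
\delta^2=[\curv,\,\cdot\,],\qquad\delta\curv=0,\qquad\Str\delta X=d\Str X.
\]
By Proposition \ref{prop:trace}, $\Str$ vanishes on graded commutators.
This is immediate if one factor is block diagonal.
If $X$ is a $j$-form in the block $(1,2)$ and $Y$ is a $k$-form in the block $(2,1)$, then
\[
\Str(YX)=-(-1)^{j+k}\tau(Y_{21}X_{12})=(-1)^{(j+1)(k+1)}\Str(XY),
\]
as required.

\subsection{The transgression formula}

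\begin{proposition}\label{prop:closed}
The form $\chi(\sigma)$ is closed.
\end{proposition}

\begin{proof}
For $t\ge0$ put
\[
L_t=\begin{pmatrix}0&t\sigma^{-1}\\-\sigma&0\end{pmatrix},
\qquad
\Theta_t=\curv+\delta L_t+L_t^2=\begin{pmatrix}\curv&t\con(\sigma^{-1})\\ \con(\sigma)&\curv\end{pmatrix}-t.
\]
The entries of $\Theta_t+t$ are forms of positive degree.
So $e^{\Theta_t}=e^{-t}\sum_k(\Theta_t+t)^k/k!$ is $e^{-t}$ times a polynomial in $t$.
With a dot for $d/dt$, multiplying out the block $(2,1)$ of this exponential gives
\begin{multline*}
\Str(\dot L_te^{\Theta_t})=\tau\bigl(\sigma^{-1}(e^{\Theta_t})_{21}\bigr)\\
=\sum_{l\ge0}\;\sum_{i_0,\dots,i_{2l+1}\ge0}\frac{t^le^{-t}}{(I+2l+1)!}\,
\tau\left(\sigma^{-1}\curv^{i_0}\con(\sigma)\curv^{i_1}\con(\sigma^{-1})\cdots\con(\sigma)\curv^{i_{2l+1}}\right).
\end{multline*}
The general term has degree $2(I+l+1)-1$, and $\int_0^\infty t^le^{-t}\,dt=l!$.
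Hence $\chi(\sigma)$ is obtained from
\[
\psi=\int_0^\infty\Str(\dot L_te^{\Theta_t})\,dt
\]
by multiplying the component of degree $2k-1$ by $(-1/2\pi i)^k$.
It suffices to show that $d\psi=0$.

Let $\delta_t=\delta+[L_t,\,\cdot\,]$, with the graded commutator.
From the definition of $\Theta_t$ we get $\delta_t\dot L_t=\dot\Theta_t$ and
\[
\delta_t\Theta_t=[\curv,L_t]+[\delta L_t,L_t]+[L_t,\curv+\delta L_t]=0.
\]
Since $\Str\circ\,\delta_t=d\circ\Str$, it follows that
\[
d\Str(\dot L_te^{\Theta_t})=\Str(\dot\Theta_te^{\Theta_t})=\frac{d}{dt}\Str e^{\Theta_t}.
\]
Now $\Str e^{\Theta_t}\to0$ as $t\to\infty$.
Also $\Str e^{\Theta_0}=0$, because $\Theta_0$ is triangular and both diagonal blocks of $e^{\Theta_0}$ equal the even form $e^{\curv}$.
Integration over $t$ gives $d\psi=0$.
\end{proof}

\begin{corollary}\label{cor:homotopy}
The cohomology class of $\chi(\sigma)$ does not depend on the symplectic connection, and is invariant under homotopies of $\sigma$.
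\end{corollary}

\begin{proof}
A homotopy of symbols, together with the affine path between two connections, gives a form $\chi$ on $M\times[0,1]$.
It is closed by Proposition \ref{prop:closed}, so its restrictions to the two ends are cohomologous.
\end{proof}

\section{Toeplitz operators}\label{sec:Toeplitz}

In this section we verify the index formula for Toeplitz operators and for multiplication operators.

\subsection{Boutet de Monvel's theorem}
For a smooth map $f\colon M\to GL(k,\CC)$, define the invertible symbols of order zero
\[
t_+(f)=(fs+1-s,\;1),\qquad t_-(f)=(1,\;fs+1-s).
\]
If $S$ is a generalized Szeg\H{o} projection, that is, a projection with symbol $(s,0)$, then $t_+(f)$ is the symbol of the Toeplitz operator $T_f=SfS+1-S$.
Let
\[
\Ch(f)=-\sum_{l\ge0}\frac{1}{(2\pi i)^{l+1}}\frac{l!}{(2l+1)!}\tr(f^{-1}df)^{2l+1}.
\]

\begin{theorem}[Boutet de Monvel, Epstein--Melrose]\label{thm:BdM}
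On a closed contact manifold oriented by $\alpha(d\alpha)^n$,
\[
\Index T_f=\int_M\Ch(f)\wedge\Td(H^{1,0}).
\]
\end{theorem}

This is proved in \cite{Bo79} for strictly pseudoconvex boundaries.
For general contact manifolds see \cite{EMxx}, \cite{BvE14} or \cite{GvE26b}.

\subsection{Evaluation of the character}

\begin{proposition}\label{prop:generators}
The formula of Theorem \ref{thm:main} holds for operators of order zero with symbol $t_+(f)$, $t_-(f)$ or $(f,f)$.
\end{proposition}

\begin{proof}
Multiplication by $f$ has symbol $(f,f)$ and index zero.
For this symbol, every product in \eqref{eq:chi} is a pair of polynomials in $v$.
So $\chi=0$ by \eqref{eq:poly}.

For $t_+(f)$ we may use a unitary connection, by Corollary \ref{cor:homotopy}.
Let $A\in\mathfrak u(H_p^{1,0})$ have eigenvalues $i\mu_j$.
In a unitary frame with $AX_j=\mu_jY_j$ and $AY_j=-\mu_jX_j$, we have
\[
q(A)=\frac i2\sum_j\mu_j(x_j^2+\xi_j^2).
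\]
Each $x_j^2+\xi_j^2$ fixes the ground state, so $q(A)\#s=\frac12\tr(A)\,s$, with the trace taken on $H^{1,0}$.
Thus $\bs=(s,0)$ and the scalar $2$-form $\kappa=\frac12\tr\theta$ satisfy
\[
\con\bs=0,\qquad\curv\bs=\bs\curv=\kappa\bs,\qquad\tau(\bs)=1.
\]
For $\sigma=t_+(f)$ we have $\con(\sigma^{\pm1})=d(f^{\pm1})\,\bs$, and the trace in \eqref{eq:chi} equals
\[
(-1)^l\kappa^I\tr(f^{-1}df)^{2l+1}.
\]
There are $\binom{I+2l+1}{I}$ tuples $(i_0,\dots,i_{2l+1})$ with sum $I$.
Therefore
\[
\chi(t_+(f))=\Ch(f)\wedge e^{-\kappa/2\pi i}.
\]
The form $-\kappa/2\pi i$ represents $\frac12c_1(H^{1,0})$.
Since $TM\cong H\oplus\RR$, we have $\Td(H^{1,0})=e^{c_1(H^{1,0})/2}\hat A(M)$.
So the formula for $t_+(f)$ is Theorem \ref{thm:BdM}.

Finally, replace $(\alpha,J)$ by $(-\alpha,-J)$.
The two components of each symbol, and of $\curv$, are exchanged.
Both $\tau$ and the orientation are multiplied by $(-1)^{n+1}$.
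Neither side of the index formula changes, and $t_-(f)$ becomes $t_+(f)$.
\end{proof}

\section{Reduction to Toeplitz symbols}\label{sec:K}

In this section we show that the symbols of Proposition \ref{prop:generators} generate all invertible symbols of order zero, up to stable homotopy.

\subsection{The leading term}
Let $BH^*$ be the unit ball bundle, and $\pi\colon SH^*\to M$ the projection.
A function $a$ on $SH^*$ will be extended homogeneously of degree zero, so that $\varphi a$ is a smooth function on $H^*$.

Elements of $K^0(BH^*,SH^*)$ are represented by triples $(E^0,E^1,a)$, where $E^0,E^1$ are vector bundles on $M$ and $a\colon\pi^*E^0\to\pi^*E^1$ is a smooth isomorphism.
Let $e_j$ be exterior multiplication by the unit vector $(X_j-iY_j)/\sqrt2$ on $\Lambda H^{1,0}$.
Clifford multiplication
\[
c=\sum_j\bigl((x_j+i\xi_j)e_j+(x_j-i\xi_j)e_j^*\bigr)
\]
does not depend on the unitary frame.
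The Thom isomorphism theorem \cite[\S2.7]{At67} states that $K^0(BH^*,SH^*)$ is a free $K^0(M)$-module on the generator
\[
\lambda=(\Lambda^{\mathrm{even}}H^{1,0},\Lambda^{\mathrm{odd}}H^{1,0},c).
\]

\begin{lemma}\label{lem:equator}
Let $\sigma\in M_r(\Symb^0)$ be invertible.
For some $k$ there is a smooth map $g\colon M\to GL(r+k,\CC)$ such that $\sigma_0\oplus1_k$ and $g\circ\pi$ are smoothly homotopic as maps $SH^*\to GL(r+k,\CC)$.
\end{lemma}

\begin{proof}
For a triple $(E^0,E^1,a)$, the quantization of $\varphi a$ is a family of operators
\[
F\colon\Fock_+\otimes E^0\to\Fock_+\otimes E^1.
\]
By (W1) and (W2) it is norm continuous in local frames, and $\varphi a^{-1}$ inverts it modulo compact operators.
So it has an index bundle in $K^0(M)$, namely $[\Ker(1-\Pi_N)F]-[\Ran\Pi_N\otimes E^1]$ for large $N$ (see \cite[Appendix]{At67}).
The index bundle is additive, is unchanged by homotopies and compact perturbations, vanishes for invertible families, and commutes with tensoring by bundles on $M$.
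We obtain a $K^0(M)$-linear map
\[
\ind\colon K^0(BH^*,SH^*)\to K^0(M).
\]

We claim that $\ind$ is injective.
The commutation relations give $c\#c=Q-n+2j$ on $\Lambda^jH^{1,0}$.
The lowest eigenvalue of $Q$ is $n$, so the kernel of the symmetric operator $c$ is the line spanned by the ground state in degree $j=0$.
Let $\ell$ be the invertible function of order one from Lemma \ref{lem:ell}.
Then $c\#\ell^{-1}$ has order zero and leading term $c/|v|$.
By (W3), as a map from even to odd forms it has a one dimensional kernel and no cokernel.
Thus $\ind\lambda$ is the class of a line bundle, which is a unit of $K^0(M)$.
The claim follows.

Now consider the exact sequence of the pair $(BH^*,SH^*)$,
\[
K^1(M)\xrightarrow{\ \pi^*\ }K^1(SH^*)\longrightarrow K^0(BH^*,SH^*).
\]
The image of $[\sigma_0]$ is, up to sign, the class of $(\CC^r,\CC^r,\sigma_0)$.
Its index bundle is zero, because $\varphi\sigma_0$ is a compact perturbation of the invertible family $\sigma_+$.
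Hence $[\sigma_0]=\pi^*[g]$ for some $g$.
This is the assertion, since $K^1$ consists of stable homotopy classes of maps to the general linear group, and maps and homotopies can be smoothed.
\end{proof}

\subsection{Generators}

\begin{proposition}\label{prop:reduction}
Let $D$ be a complex valued function on invertible matrices over $\Symb^0$ that is homotopy invariant and additive under direct sums.
If $D$ vanishes on $t_+(f)$, $t_-(f)$ and $(f,f)$ for all $f$, then $D=0$.
\end{proposition}

\begin{proof}
The usual rotation is a homotopy from $\sigma\rho\oplus1$ to $\sigma\oplus\rho$, so
\[
D(\sigma\rho)=D(\sigma)+D(\rho).
\]
We simplify an invertible symbol $\sigma$ in three steps, without changing $D(\sigma)$.

\emph{Step 1: we may assume that $\sigma_0=1$.}
Take $g$ as in Lemma \ref{lem:equator} and replace $\sigma$ by $g^{-1}(\sigma\oplus1_k)$.
Then $\sigma_0$ is smoothly homotopic to $1$.
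Subdividing the homotopy, we write
\[
\sigma_0=(1+a_1)\cdots(1+a_N),
\]
where all the $a_j$ lie in a prescribed neighborhood of zero in $C^\infty(SH^*,M_{r+k}(\CC))$.
By (W2), we can arrange that $\sup\|a_j\|<1$ and that $\varphi a_j$ has norm less than $1$ on both Fock bundles.
By Lemma \ref{lem:inverse},
\[
\rho(u)=\prod_{j=1}^N\bigl(1+u\,(\varphi a_j,\varphi a_j)\bigr),\qquad0\le u\le1,
\]
is a homotopy.
So $D(\rho(1))=0$, and we replace $\sigma$ by $\rho(1)^{-1}\sigma$, which has leading term $1$.

\emph{Step 2: we may assume that $\sigma_\pm-1$ have finite rank.}
The families $\sigma_\pm-1$ now have negative order.
They are compact, and norm continuous in local frames.
Hence $K_\pm=\Pi_N(\sigma_\pm-1)\Pi_N$ converges to $\sigma_\pm-1$ in norm as $N\to\infty$, uniformly on $M$.
For large $N$, Lemma \ref{lem:inverse} shows that the straight segment from $\sigma$ to
\[
(1+K_+,1+K_-)=(1+K_+,1)(1,1+K_-)
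\]
is a homotopy.
We treat the first factor.
The second is handled in the same way on $\Fock_-$.

\emph{Step 3: we may assume that $\sigma$ is a Toeplitz symbol.}
Let $r$ denote the present size of the matrices.
Embed the vector bundle $\Ran\Pi_N\otimes\CC^r$ smoothly and isometrically in a trivial bundle $M\times\CC^{r'}$, which we identify with $\Ran s\otimes\CC^{r'}$ by means of the ground state.
Extension by zero gives
\[
U\colon\Fock_+\otimes\CC^r\to\Fock_+\otimes\CC^{r'},\qquad U^*U=\Pi_N,\qquad sU=U.
\]
By (W2), the entries of $U$ are smooth families of Schwartz functions.
So $a=(K_+U^*,0)$ and $b=(U,0)$ are rectangular matrices over $\Symb^0$, and $1+ab=(1+K_+,1)$.
Since $s$ has rank one, $UK_+U^*=(f-1)s$ for a smooth matrix function $f$ on $M$.
Thus $1+ba=(fs+1-s,1)$.
Now we use the standard identity
\[
\begin{pmatrix}1&-a\\0&1\end{pmatrix}
\begin{pmatrix}1+ab&0\\0&1\end{pmatrix}
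\begin{pmatrix}1&0\\b&1\end{pmatrix}
=
\begin{pmatrix}1&0\\b&1\end{pmatrix}
\begin{pmatrix}1&0\\0&1+ba\end{pmatrix}
\begin{pmatrix}1&-a\\0&1\end{pmatrix}.
\]
It shows that $1+ba$ is invertible, and hence so is $f$.
The triangular factors are homotopic to $1$.
Therefore $D(1+ab)=D(t_+(f))=0$.
\end{proof}

\section{Proof of the index formula}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:closed} and Corollary \ref{cor:homotopy}, $\chi(\sigma)$ is closed and we may assume that the connection is unitary.

Suppose first that $m=0$.
For an invertible symbol $\sigma$, choose an operator $P$ with this symbol and put
\[
D(\sigma)=\Index P-\int_M\chi(\sigma)\wedge\hat A(M).
\]
Both terms are additive under direct sums.
The second is homotopy invariant by Corollary \ref{cor:homotopy}.
So is the first: by Lemma \ref{lem:inverse}, nearby symbols in a homotopy are joined by a straight segment of invertible symbols, and this lifts to a segment of Fredholm operators on $L^2$.
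Propositions \ref{prop:generators} and \ref{prop:reduction} now give $D=0$.

For general $m$, let $\bell\in\Symb^1$ be the symbol of Lemma \ref{lem:ell}.
Since $\bell^{-m}$ is real, it is the symbol of a formally selfadjoint operator $G$ of order $-m$, and $\Index G=0$.
The case of order zero gives
\[
\Index P=\Index GP=\int_M\chi(\bell^{-m}\sigma)\wedge\hat A(M).
\]
The symbol $\bell$ is parallel.
So when $\bell^{-m}\sigma$ is substituted in \eqref{eq:chi}, the new factors occur only in the combinations $\bell^m\curv^{i_{2j}}\bell^{-m}$.
They cancel because $\bell$ commutes with $\curv$.
Thus $\chi(\bell^{-m}\sigma)=\chi(\sigma)$, and the theorem is proved.
\end{proof}

\appendix
\section{Invertible symbols}

We prove the two facts about inverses that were used above.
Both rest on the usual parametrix construction.
Suppose that $\sigma\in M_r(\Symb^m)$ has a pointwise invertible leading term, and let $\rho'=(\varphi\sigma_0^{-1},\varphi\sigma_0^{-1})$, with $\sigma_0^{-1}$ homogeneous of degree $-m$.
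Then $1-\sigma\rho'$ and $1-\rho'\sigma$ are symbols of order zero with vanishing leading term.
Asymptotic summation of the Neumann series gives $\rho\in M_r(\Symb^{-m})$ such that
\[
K=1-\sigma\rho,\qquad K'=1-\rho\sigma
\]
are pairs of smooth families of Schwartz functions.

\begin{lemma}\label{lem:inverse}
Let $\sigma\in M_r(\Symb^0)$ be a symbol over $M$ or $M\times[0,1]$.
Suppose that $\sigma_0$ is pointwise invertible, and that $\sigma_\pm$ is an invertible operator on every fiber of $\Fock_\pm\otimes\CC^r$.
Then $\sigma$ is invertible in $M_r(\Symb^0)$.
\end{lemma}

\begin{proof}
Let $\sigma^{-1}$ be the pair of operator inverses.
In a local frame it is smooth in the operator norm, and
\[
\sigma^{-1}=\rho+\rho K+K'\sigma^{-1}K.
\]
The first two terms are symbols.
By (W2), the product of a bounded operator with an element of $\Sch$ on each side lies in $\Sch$, and is a continuous trilinear function of the three factors.
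So the last term is a pair of smooth families of Schwartz functions.
\end{proof}

\begin{lemma}\label{lem:ell}
There is a real $U(n)$-invariant function $\ell\in\varphi|v|+\Sch$ such that $\bell=(\ell,\ell)\in\Symb^1$ has an inverse in $\Symb^{-1}$.
\end{lemma}

\begin{proof}
The operator $\varphi|v|$ is elliptic, symmetric and $U(n)$-invariant.
By (W2) and (W3), the orthogonal projection onto its kernel comes from a real invariant Schwartz function.
Let $\ell$ be the sum of $\varphi|v|$ and this projection.
Then $\ell$ is symmetric and injective, so by (W3) it has a $\#$-inverse $\ell^{-1}\in\Gamma^{-1}$.
If $\rho\in\Symb^{-1}$ is a parametrix of $\bell$ as above, then $(\ell^{-1},\ell^{-1})-\rho=(\ell^{-1},\ell^{-1})K$ is of Schwartz class.
Hence $(\ell^{-1},\ell^{-1})\in\Symb^{-1}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{At67} M.~F. Atiyah, \emph{$K$-theory}, W.~A. Benjamin, New York, 1967.

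\bibitem{At68} M.~F. Atiyah, \emph{Bott periodicity and the index of elliptic operators}, Quart. J. Math. Oxford Ser. (2) \textbf{19} (1968), 113--140.

\bibitem{BvE14} P.~F. Baum and E. van Erp, \emph{$K$-homology and index theory on contact manifolds}, Acta Math. \textbf{213} (2014), 1--48.

\bibitem{BG88} R. Beals and P. Greiner, \emph{Calculus on Heisenberg manifolds}, Annals of Mathematics Studies, vol.~119, Princeton University Press, 1988.

\bibitem{Bo79} L. Boutet de Monvel, \emph{On the index of Toeplitz operators of several complex variables}, Invent. Math. \textbf{50} (1978/79), 249--272.

\bibitem{Ep04} C.~L. Epstein, \emph{Lectures on indices and relative indices on contact and CR-manifolds}, Woods Hole mathematics, World Scientific, 2004, pp.~27--93.

\bibitem{EMxx} C.~L. Epstein and R.~B. Melrose, \emph{The Heisenberg algebra, index theory and homology}, unpublished manuscript.

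\bibitem{Fo89} G.~B. Folland, \emph{Harmonic analysis in phase space}, Annals of Mathematics Studies, vol.~122, Princeton University Press, 1989.

\bibitem{Ge93} E. Getzler, \emph{The odd Chern character in cyclic homology and spectral flow}, Topology \textbf{32} (1993), 489--507.

\bibitem{Go99} A. Gorokhovsky, \emph{Characters of cycles, equivariant characteristic classes and Fredholm modules}, Comm. Math. Phys. \textbf{208} (1999), 1--23.

\bibitem{GvE22} A. Gorokhovsky and E. van Erp, \emph{The Heisenberg calculus, index theory and cyclic cohomology}, Adv. Math. \textbf{399} (2022); arXiv:2010.02884.

\bibitem{GvE26a} A. Gorokhovsky and E. van Erp, \emph{A note on traces for the Heisenberg calculus}, J. Noncommut. Geom. \textbf{20} (2026), 1155--1168.

\bibitem{GvE26b} A. Gorokhovsky and E. van Erp, \emph{Toeplitz operators on contact manifolds and equivariant $K$-homology}, arXiv:2603.23191.

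\bibitem{GvE26c} A. Gorokhovsky and E. van Erp, \emph{An equivariant index theorem for the Heisenberg calculus}, arXiv:2611.31538.

\bibitem{Ho85} L. H\"ormander, \emph{The analysis of linear partial differential operators III}, Grundlehren der Mathematischen Wissenschaften, vol.~274, Springer, 1985.

\bibitem{Pa07} S. Paycha, \emph{The noncommutative residue and canonical trace in the light of Stokes' and continuity properties}, arXiv:0706.2552.

\bibitem{Qu85} D. Quillen, \emph{Superconnections and the Chern character}, Topology \textbf{24} (1985), 89--95.

\bibitem{Sh01} M.~A. Shubin, \emph{Pseudodifferential operators and spectral theory}, second edition, Springer, 2001.

\bibitem{Ta84} M.~E. Taylor, \emph{Noncommutative microlocal analysis I}, Mem. Amer. Math. Soc. \textbf{52} (1984), no.~313.

\bibitem{vE10} E. van Erp, \emph{The Atiyah--Singer index formula for subelliptic operators on contact manifolds, Parts I and II}, Ann. of Math. (2) \textbf{171} (2010), 1647--1681 and 1683--1706.

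\end{thebibliography}

\end{document}
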